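# The exact isometric dimension of finite subsets of $L_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many coordinates are needed to reproduce the distances between $n$ points of $L_p$ exactly? Ball showed in 1990 that $\binom n2$ always suffice, and that $\binom{n-1}2$ may be required when $1<p<2$. We prove that the answer is $\binom n2-1$ for every non-integer $p>1$ and all large $n$. The proof constructs a facet of the cone of $p$-th powers of $L_p$ distances that has only finitely many extreme rays.

## I. Introduction

Finite subsets of $L_p$ occur as data sets and as test objects in the geometry of Banach spaces. In both roles one wants to describe them with few coordinates. Let $m_p(n)$ be the least $m$ such that every $n$-point subset of real $L_p$ embeds isometrically in $\ell_p^m$. Clearly $m_2(n)=n-1$.

Other exponents behave differently. Following work of Witsenhausen [8] on $p=1$, Ball [1] proved that $m_p(n)\le\binom n2$, and that $m_p(n)\ge\binom{n-1}2$ for $1<p<2$. The upper bound can be lowered by one, as Fichet [3] showed for $p=1$. Section 11.2 of the monograph [2] surveys these results.

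Later work has mostly allowed some distortion, in the spirit of [5]. At fixed distortion greater than one, dimension $n^{o(1)}$ suffices for $1<p<\infty$ [7], whereas $O(\log n)$ does not for $p>2$ [6]. For exact embeddings we know of no published lower bound exceeding $\binom{n-1}2$ for large $n$, for any $p$.

We close this gap for all non-integer $p>1$, and thus throughout Ball's range $1<p<2$. Like Ball, we use the equality cases of an inequality between distances. To obtain the exact value, we need an inequality that its equality cases determine up to a factor. We build one in which a large crowd of points is shared between two potential wells. Since the number of points in a well is an integer, we can create enough exact ties to fix every coefficient.

Section II states the main result and Section III describes the construction. After a discussion in Section IV, we prove the theorem in Section V. Three technical statements are proved in the Appendix.

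## II. Theoretical results

### I. Encoding distances by forms

Put $\varphi(x)=|x|^p$, $N=\binom n2$, and $d(x)=(\varphi(x_a-x_b))_{a<b}$ for $x\in\mathbb R^n$. A set of $n$ points embeds in $\ell_p^m$ exactly when its vector of $p$-th powers of distances is a sum of $m$ vectors $d(x)$.

For points of $L_p$, this vector is an integral of vectors $d(x)$. It is therefore a multiple of a point in the convex hull of $\{d(x):\sum_{a<b}d_{ab}(x)=1\}$. For $n\ge3$ this last set is compact and connected. Fenchel's theorem (see [4]) says that every point in the convex hull of a compact connected subset of $\mathbb R^q$ is a convex combination of at most $q$ of its points. Hence $m_p(n)\le N-1$.

A *form* is a function $H(x)=\sum_{a<b}c_{ab}\varphi(x_a-x_b)$. Its *zeros* are the nonconstant $x$ with $H(x)=0$, taken up to affine maps of the line.

**Lemma II.1.** *Suppose that a form $H\ge0$ has finitely many zeros, and that only multiples of $H$ vanish at all of them. Then $m_p(n)\ge N-1$.*

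*Proof.* The vectors $d(x)$ of the zeros span a space of dimension at least $N-1$. Choose a positive combination of them that lies in no subspace spanned by $N-2$ of them. Since $H\ge0$, every nonzero term in a decomposition of this vector comes from a zero. At least $N-1$ terms are therefore needed. $\square$

### II. Main result

**Theorem II.1.** *For every non-integer $p>1$ there is $n_0(p)$ such that*
$$m_p(n)=\binom n2-1\qquad\text{for all }n\ge n_0(p).$$

We prove this in Section V by verifying the hypotheses of Lemma II.1. From now on, $p>1$ is fixed and is not an integer.

## III. From double wells to forms

We place two of the points at $-1$ and $1$, so that constants count as forms. A third point $y$ will stay close to a parameter $\tau$.

**Lemma III.1.** *For small $|\tau|$ and $R$ in an interval $J=(R_*,\infty)$, $R_*\ge2$, there are functions*
$$V_R(x,y)=c_1\varphi(x+1)+c_2\varphi(x-y)+c_3\varphi(x-1)+c_4$$
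*with the following properties.*

1. *The coefficients are analytic in $(R,\tau)$, with $c_2\ne0$ and $c_1+c_2+c_3>0$. Changing $\tau$ to $-\tau$ reflects the family.*
2. *$V_R(\cdot,\tau)$ is nonnegative and vanishes exactly at two wells $x^\pm(R)=\xi\pm R$. Its second derivatives $\kappa^\pm(R)$ there are positive.*
3. *$\xi$ is analytic in $(1/R,\tau)$ up to $1/R=0$, and $|\xi|,|\xi_R|<1/2$.*
4. *For small $\tau\ne0$, the functions $1$, $\xi-R\xi_R$ and $\xi_\tau$ of $R$ are linearly independent.*

Here subscripts on $\xi$ denote derivatives. Also let $W(y)$ be the positive combination of $\varphi(y+1)$ and $\varphi(y-1)$, minus a constant, with $W(\tau)=W'(\tau)=0$ and $W''(\tau)=1$.

The remaining points are *switches* $x_1,\dots,x_l$ and a *crowd* $z_1,\dots,z_k$, so that $n=3+l+k$. We keep $l$ fixed, let $k\to\infty$, and put $h=\Lambda/k$ for a constant $\Lambda$ chosen later. For distinct $R_0,\dots,R_l\in J$ and positive $\nu,\mu_0,\dots,\mu_l$, define
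$$H=\frac{W(y)}{h\nu}+\sum_{i=1}^l\frac{V_{R_i}(x_i,y)}{\mu_i}+\frac1k\sum_{a=1}^k\frac{V_{R_0}(z_a,y)}{\mu_0}+hI.\tag{1}$$
The interaction $I$ is a linear combination of
$$1,\quad\varphi(x_i-1),\quad\varphi(x_i-x_j),\quad\frac1k\sum_a\varphi(z_a-1),\quad\frac1k\sum_a\varphi(z_a-x_i),\quad\frac1{k^2}\sum_{a<b}\varphi(z_a-z_b).$$

A *state* $(\sigma,u)$ records the set $\sigma\in\{0,1\}^l$ of switches in their upper wells and the fraction $u$ of the crowd in its upper well. Write $m_0=u$, $m_i=\sigma_i$, $m_\alpha^+=m_\alpha$ and $m_\alpha^-=1-m_\alpha$. Polynomials are reduced using $\sigma_i^2=\sigma_i$. Set
$$\psi_S(x)=\varphi(x-x^+(S))-\varphi(x-x^-(S)),\qquad D(R,S)=\psi_S(x^+(R))-\psi_S(x^-(R)).$$
Strict convexity gives $D<0$. Since also $\xi\ne1$, evaluation at the wells is a linear bijection $I\mapsto I_0$ from interactions to polynomials of degree at most two in $(\sigma,u)$. We specify $I$ by
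$$I_0=\frac\nu2\,t^2+\frac12(u-u_\sigma)^2+hP,\qquad t=\sum_{\alpha,\pm}\frac{m_\alpha^\pm}{\mu_\alpha}\,\partial_yV_{R_\alpha}(x^\pm(R_\alpha),\tau).\tag{2}$$
Here $P$ is a polynomial of degree at most two with no $u^2$ term, and
$$\ell=\frac1{4l},\qquad u_\sigma=\frac{\lfloor k/2\rfloor+\lfloor k\ell\rfloor|\sigma|}{k}\longrightarrow\bar u_\sigma=\frac12+\ell|\sigma|.$$
The slope of $t$ in $m_\alpha$ is $t_\alpha=T(R_\alpha)/\mu_\alpha$, where $T$ is analytic and never zero. The last of the listed terms of $I$ has a negative coefficient, which we call $-\theta$.

Put $\lambda_i=\ell\mu_i$. The *parameters* of $H$ are $P$ and
$$\omega=(\tau,R_0,\mu_0,\nu,R_1,\lambda_1,\dots,R_l,\lambda_l).$$
There are $\binom l2+4l+6$ of them. This is one less than the dimension of the space of forms invariant under permutations of the crowd.

### I. The collapsed energy

First suppose that the crowd occupies only two positions $w^\pm$, and allow $u$ to be real. Write $y=\tau+h\eta$. The implicit function theorem gives a unique critical point near the wells, analytic in $h$, $u$ and the parameters. At $h=0$ it has $\eta=-\nu t$. By Taylor expansion, its energy is
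$$\bar E(\sigma,u)=\frac h2(u-u_\sigma)^2+h^2(P+E_2)+O(h^3),\tag{3}$$
$$E_2=-\frac12\sum_{\alpha,\pm}\frac{\mu_\alpha m_\alpha^\pm(f_\alpha^\pm)^2}{\kappa^\pm(R_\alpha)}+\nu^2\times(\text{a cubic polynomial}).$$
Here $f_\alpha^\pm$ is the derivative of $I$ per unit mass at the indicated well, plus $\eta\,\partial_x\partial_yV_{R_\alpha}/\mu_\alpha$, all at $h=0$. Expansion (3) may be differentiated in $u$ and in the parameters.

Define vectors in $\mathbb R^2$ and bilinear forms by
$$g^\pm(R,S)=\frac{\psi_S'(x^\pm(R))}{D(R,S)},\qquad\langle a,b\rangle_R=\frac{a^+b^+}{\kappa^+(R)}-\frac{a^-b^-}{\kappa^-(R)}.$$
Let $b_0=1$, $b_i=-\ell$ and $\hat g^\pm(R)=\partial_x\partial_yV_R(x^\pm(R),\tau)/T(R)$. The vector $f_\alpha$ is affine in the state. If $\beta\ne\alpha$ or $\beta=\alpha=0$, its slope in $m_\beta$ is
$$f_{\alpha\beta}=b_\alpha b_\beta\,g(R_\alpha,R_\beta)+\nu t_\alpha t_\beta\big(g(R_\alpha,R_\beta)-\hat g(R_\alpha)\big).$$

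We shall need the cubic and quadratic polynomials
$$F(\sigma)=(P+E_2)(\sigma,\bar u_\sigma),\qquad L(\sigma)=\partial_u(P+E_2)(\sigma,\bar u_\sigma).$$
With $\tilde f_{\alpha i}=f_{\alpha i}+\ell f_{\alpha0}$, the coefficient of $\sigma_i\sigma_j$ in $L$ is
$$B_{ij}=-\mu_0\langle\tilde f_{0i},\tilde f_{0j}\rangle_{R_0}-\mu_0\ell\langle\tilde f_{0i}+\tilde f_{0j},f_{00}\rangle_{R_0}-\mu_i\langle\tilde f_{ij},f_{i0}\rangle_{R_i}-\mu_j\langle\tilde f_{ji},f_{j0}\rangle_{R_j}+O(\nu^2).$$
Put $e=g(R_0,R_0)$, $G(R)=g(R_0,R)-e$, and
$$A(R,S)=\langle g(R,S)-g(R,R_0),\,g(R,R_0)\rangle_R,$$
$$M(R,S)=\mu_0\langle G(R),G(S)\rangle_{R_0}-\mu_0\langle G(R)+G(S),e\rangle_{R_0}.$$
Substituting, with $(\lambda,R)=(\lambda_i,R_i)$ and $(\lambda',S)=(\lambda_j,R_j)$, we obtain
$$\frac{B_{ij}}{\ell^2}=\lambda A(R,S)+\lambda'A(S,R)-M(R,S)+\nu\Big(\frac{\Phi(R,S)}\lambda+\frac{\Phi(S,R)}{\lambda'}+\Psi(R,S)\Big)+O(\nu^2).\tag{4}$$
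The functions $\Phi$ and $\Psi$ do not depend on $\ell,\lambda,\lambda'$, and
$$\Phi(R,S)-T(R)T(S)A(S,R)\quad\text{is analytic for }R,S>R_0.\tag{5}$$
Similarly, at $\nu=0$ the coefficient of $\sigma_i\sigma_j\sigma_q$ in $F$ is
$$-\mu_0\ell^3\sum_{\{a,b\}\subset\{i,j,q\}}\langle G(R_a),G(R_b)\rangle_{R_0}+O(\max_i\lambda_i).\tag{6}$$

**Proposition III.1.** *There are $l$, $\tau$, $R_0$ and distinct $R_1,\dots,R_l>R_0$ such that the following hold at $\mu_0=1$.*

*(a) $\langle G(R_i),G(R_j)\rangle_{R_0}<0$ for all $i,j\ge1$.*

*(b) No derivative of $(M(R_i,R_j))_{i<j}$ in a nonzero direction of the $(R_0,\mu_0)$-plane has the form $(a_i+a_j)_{i<j}$.*

*(c) There are arbitrarily small $\lambda_1,\dots,\lambda_l>0$ for which the differential of $\omega\mapsto(B_{ij})_{i<j}$ is injective at $\nu=0$.*

### II. The true energy

Let $E(\sigma,j)$ be the minimum of $H$ in the state $(\sigma,j/k)$, with $y$ confined to a small fixed closed neighborhood of $\tau$ and every other point to one of its well.

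A *probe* is a linear combination $U(x)$ of
$$\varphi(x+1),\quad\varphi(x-y),\quad\varphi(x-1),\quad\varphi(x-x_i),\quad\frac1k\sum_a\varphi(x-z_a).$$
Its *contrast* $[U]$ is the mean of $U(z_a)$ over the upper cluster of the crowd, minus its mean over the lower cluster.

**Lemma III.2.** *For large $k$ the following hold, locally uniformly in the parameters and uniformly for $1/4\le j/k\le7/8$.*

*(a) The minimum $E(\sigma,j)$ is attained at finitely many points.*

*(b) Let $\dot H$ be $H$ or one of its parameter derivatives. At a minimizer, $\dot H$ equals $\bar E(\sigma,j/k)$, or the corresponding derivative, with an error $o(h^2)$. The errors for $j$ and $j+1$ differ by $o(h^3)$.*

*(c) If a probe has bounded coefficients, the last being $O(h)$, then its contrast at a minimizer differs from its collapsed contrast by $o(h^2)$.*

## IV. Discussion

For non-integer $p$ and large $n$, Theorem II.1 shows that no coordinate can be saved beyond what general convexity provides. This is so however close $p$ is to $2$, where the answer drops to $n-1$.

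Our proof does not cover integer exponents. The last part of Lemma III.1 and Proposition III.1 both use the fractional singularity of $\varphi$. Nor do we obtain an explicit $n_0(p)$. It would be interesting to know whether it can be chosen independently of $p$.

## V. Proof of Theorem II.1

We start with a lemma on collapsed contrasts. Let $\mathcal U$ be the span of $\varphi(x-1)$, the $\varphi(x-x_i)$, and $k^{-1}\sum_a\varphi(x-z_a)$. At $h=0$, the contrast maps $\mathcal U$ bijectively onto the affine functions of $(\sigma,u)$.

A complement of $\mathcal U$ among all probes is the plane $\mathcal V$ spanned by $V_{R_0}$ and $\partial_{R_0}V_{R_0}$, with their constant terms dropped. Its elements have zero contrast at $h=0$. The first-order displacements of $y$ and $w^\pm$ are affine in $(\sigma,u)$. So each $V\in\mathcal V$ has a unique correction $\tilde V\in V+h\,\mathcal U$ such that
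$$[\tilde V]=h^2Y_V(\sigma,u)+O(h^3).$$
Let $Y_{ij}(V)$ be the coefficient of $\sigma_i\sigma_j$ in $Y_V(\sigma,\bar u_\sigma)$. It does not depend on $P$, which changes $Y_V$ only by an affine function.

**Lemma V.1.** *With the choices of Proposition III.1, the map $V\mapsto(Y_{ij}(V))$ is injective if the $\lambda_i$, and then $\nu$, are small enough.*

*Proof.* By continuity we may set $\nu=0$ and then $\lambda_i=0$, so that $y$ and the switches do not move. Take the derivative $\dot H$ in the $(R_0,\mu_0)$-direction for which $V_{R_0}/\mu_0$ has derivative $V$, up to a constant. Let $U\in V+h\,\mathcal U$ be the potential that $\dot H$ exerts on a unit mass of the crowd. The chain rule gives
$$\partial_u\dot{\bar E}=[U]+\sum_\pm m_0^\pm\,U'(w^\pm)\,\partial_uw^\pm.$$

The terms of order $h$ and $h^2$ in $w^\pm$ are affine and quadratic in the state, respectively. Hence the last sum is $h$ times an affine function of $u$, plus $h^2(uq_1+q_2)+O(h^3)$ with $q_1,q_2$ affine.

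To pass from $U$ to $\tilde V$, we add $h$ times a combination of $\varphi(x-1)$ and the crowd term. Its contribution at order $h^2$ again has the shape $uq_1+q_2$. It follows from (3) and (4) that
$$Y_{ij}(V)=-\ell^2\dot M(R_i,R_j)+a_i+a_j$$
for some numbers $a_i$. Now apply Proposition III.1(b). $\square$

**Choosing the limiting parameters.** By (6), Proposition III.1 and Lemma V.1, there is an open set of $\omega$, with $\nu>0$, on which:

- all cubic coefficients of $F$ are positive;
- the map in Lemma V.1 is injective;
- some $2l+4$ of the $B_{ij}$ are local coordinates for $\omega$.

Let $\Sigma=\{\sigma:|\sigma|\le2\}$. Let $\Sigma'\subset\Sigma$ consist of these $2l+4$ pairs and all $\sigma$ with $|\sigma|\le1$.

The terms of $P$ containing $u$ freely adjust the affine part of $L$. Its other terms freely adjust $F$ on $\Sigma$. Therefore
$$(P,\omega)\longmapsto(F|_\Sigma,\ L|_{\Sigma'})\tag{7}$$
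is a local diffeomorphism whose image meets $\{F|_\Sigma=0\}$. If $\Lambda$ is large enough, we can choose $(P^*,\omega^*)$ so that
$$F^*|_\Sigma=0,\qquad n_\sigma:=-\tfrac12-\Lambda L^*(\sigma)\in\mathbb Z\quad(\sigma\in\Sigma').$$
Only the cubic terms of $F^*$ survive, so $F^*(\sigma)>0$ whenever $|\sigma|\ge3$.

**Locating the minimizers.** We have $V_R(x,y)\ge c|x|^p-C(1+|y|^p)$ with $c>0$. So $H$ is coercive for large $k$. At a global minimizer, $W(y)=O(h)$ and the $p$-th moments of the switches and the crowd are bounded. Each of these points then minimizes its own potential plus a term $O(h)(1+|x|^p)$, and so lies near a well.

The homogeneous versions of these bounds show that $H>0$ on nonconstant configurations in which the two normalizing points coincide.

Within any state, stationarity places every point within $O(h)$ of its well. Thus
$$E(\sigma,j)=\frac h2(j/k-u_\sigma)^2+o(h)$$
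uniformly in $0\le j\le k$, and an optimal $j$ satisfies $j/k\to\bar u_\sigma$. In that range, (3) and Lemma III.2(b) give
$$\frac{k^2}h\big(E(\sigma,j+1)-E(\sigma,j)\big)=j-ku_\sigma+\tfrac12+\Lambda L(\sigma)+o(1).\tag{8}$$
Consequently $j-ku_\sigma$ is bounded for optimal $j$, and $h^{-2}\min_jE(\sigma,j)\to F(\sigma)$.

**Making the ties exact.** Put $j_\sigma=ku_\sigma+n_\sigma$, and consider the continuous functions of the parameters
$$h^{-2}\min_jE(\sigma,j)\quad(\sigma\in\Sigma),\qquad\frac{k^2}h\big(E(\sigma,j_\sigma+1)-E(\sigma,j_\sigma)\big)\quad(\sigma\in\Sigma').$$
They converge locally uniformly to $(F|_\Sigma,\ \Lambda(L-L^*)|_{\Sigma'})$, which has a nondegenerate zero at $(P^*,\omega^*)$. By invariance of the Brouwer degree, for every large $k$ they have a common zero, and these zeros can be chosen to converge to $(P^*,\omega^*)$.

Fix these parameters. Then $H\ge0$, and $H$ has a zero for each $\sigma\in\Sigma$. By (8), for $\sigma\in\Sigma'$ it has zeros with both $j=j_\sigma$ and $j=j_\sigma+1$. By Lemma III.2(a), it has finitely many zeros.

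**Invariant forms.** Evaluate the parameter derivatives of $H$ at one zero for each $\sigma\in\Sigma$, and divide by $h^2$. For each $\sigma\in\Sigma'$, also take the difference between the two tied zeros, and multiply by $k/h^2$.

By (3) and Lemma III.2(b), the resulting square matrix converges to the Jacobian of (7). It is therefore invertible for large $k$. By the count of parameters in Section III, the invariant forms vanishing at all zeros are the multiples of $H$.

**All other forms.** It remains to show that a form $K$ vanishing at all zeros is invariant. The set of zeros is invariant under permutations of the crowd. Let $c_{ab}$ be the coefficient of $d_{ab}=\varphi(z_a-z_b)$ in $K$. Antisymmetrizing $K$ under the transpositions $(14)$ and $(23)$ gives, at every zero,
$$(c_{12}+c_{34}-c_{13}-c_{24})(d_{12}+d_{34}-d_{13}-d_{24})=0.$$
The second factor is nonzero when $z_1,z_2$ lie in one cluster and $z_3,z_4$ in the other. The same holds for any four labels, so $c_{ab}=\gamma_a+\gamma_b$ for some numbers $\gamma_a$.

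Thus the terms of $K$ involving the crowd can be written $\sum_aU_a(z_a)$, with probes $U_a$. Antisymmetrizing under $(ab)$ shows that $U=U_a-U_b$ is constant on the crowd at every zero. In particular $[U]=0$ there.

Write $U=\tilde V+\alpha hU^{(1)}+h^2U^{(2)}$, with $V\in\mathcal V$ and $U^{(1)},U^{(2)}\in\mathcal U$. Here the contrast of $U^{(1)}$ at $h=0$ is $u-u_\sigma$, and that of $U^{(2)}$ is an affine function $q(\sigma)$.

Suppose that $U\ne0$ for infinitely many $k$. Normalize $(V,\alpha,q)$, and pass to a subsequence along which it converges and the optimal offsets $j-ku_\sigma$ are constant. By Lemma III.2(c), the limit satisfies
$$Y_V(\sigma,\bar u_\sigma)+\alpha\Big(\frac{j-ku_\sigma}\Lambda+Y^{(1)}(\sigma)\Big)+q(\sigma)=0$$
at every zero, where $Y^{(1)}$ does not depend on $j$. One tie gives $\alpha=0$. The states in $\Sigma$ then give $Y_{ij}(V)=0$ for all $i<j$. Hence $V=0$ and $q=0$, contradicting the normalization.

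All the $U_a$ therefore agree, and $K$ is invariant. Lemma II.1 now applies for every large $n=3+l+k$. $\square$

## VI. Appendix

### I. Proof of Lemma III.1

Put $\varepsilon=1/R$. Let $U_0,U_1,U_2$ be the successive divided differences of $a\mapsto\varphi(x-a)$ at the nodes $\varepsilon,-\varepsilon,\varepsilon\tau$. Away from $x=0$ they extend analytically to $\varepsilon=0$, with values $\varphi$, $-\varphi'$ and $\varphi''/2$. Consider
$$U=\alpha U_0+\alpha'U_1+\frac{2}{p(p-1)(2-p)}U_2.$$
At $\varepsilon=\alpha'=0$ and $\alpha=1/p$, this is $|x|^p/p+|x|^{p-2}/(2-p)$. Its global minima are $\pm1$, and they are nondegenerate.

The equations $U'(x_*\pm1)=0$ and $U(x_*+1)=U(x_*-1)$ have an invertible Jacobian in $(\alpha,\alpha',x_*)$ there. They therefore have a locally unique analytic solution.

The two minima remain global. For $p>2$ this follows from locally uniform convergence and growth at infinity. For $p<2$ we also note that $U_2$, an average of $\varphi''/2$, is large near $0$. Rescaling by $R$ and subtracting the minimum gives parts 1–3, with $\xi=x_*/\varepsilon$. The reflection property follows from uniqueness.

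For part 4, write $\xi=\tau\xi_1(R)+O(\tau^2)$. It suffices to show that $1,\xi_1,R\xi_1'$ are independent. Comparing power series in $1/R$, a dependence would make $\xi_1$ a polynomial in $1/R$.

Let $f_\pm(x)=\varphi(x+1)\pm\varphi(x-1)$. Up to a factor and a constant, the potential at $\tau=0$ is $f_+-c\varphi$, where $c\varphi'(R)=f_+'(R)$. The odd part of its $\tau$-derivative is $c\varphi'+c'f_-$, which must vanish at $R$. Differentiating the equations for the wells yields
$$p(p-1)\,\xi_1f_-\big((R-1)^{p-2}-(R+1)^{p-2}\big)=f_+'\big(Rf_-'-(p-1)f_-\big),$$
with all functions evaluated at $R$.

If $\xi_1$ were a polynomial in $1/R$, this identity would hold for all $R>1$. As $R\downarrow1$, the non-integer power $(R-1)^{p-2}$ can occur only on the left, so $\xi_1(1)=0$. The left side would then tend to $0$, whereas the right side tends to $p(2-p)2^{2p-2}\ne0$. $\square$

### II. Proof of Proposition III.1

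Fix a small $\tau\ne0$. By Lemma III.1, $\xi$ is not constant, so we may choose $R_0$ with $\xi_R(R_0)\ne0$. Put
$$w(R)=\big((1+\xi_R)^{p-1},\ (1-\xi_R)^{p-1}\big).$$

**Parts (a) and (b).** As $R\downarrow R_0$, the least non-integer power in $G(R)$ is $(R-R_0)^{p-1}$. Its coefficient is a nonzero multiple of $w(R_0)$. Moreover,
$$G(R_0)=0,\qquad G(\infty)=\frac{2-p}{4R_0}(1,1).$$
Since $w(R_0)$ is not parallel to $(1,1)$, the analytic curve $G$ on $(R_0,\infty)$ lies in no line. In particular, $\langle G,G\rangle_{R_0}\not\equiv0$.

Reflection reverses the sign of this quantity. Replacing $\tau$ by $-\tau$ if necessary, we find an open interval $J_0\subset(R_0,\infty)$ on which $\xi_R\ne0$ and $\langle G(R),G(S)\rangle_{R_0}<0$. We choose all $R_i$ in $J_0$, which gives (a).

Suppose that a derivative $\dot M$ in the direction $(\dot R_0,\dot\mu_0)$ satisfies $\partial_R\partial_S\dot M=0$ on $J_0^2$. Continue this identity to $R\downarrow R_0$. The coefficient of $(R-R_0)^{p-3}$ gives $\dot R_0\langle w(R_0),G'(S)\rangle_{R_0}=0$ for all $S$. Hence $\dot R_0=0$, and then $\dot\mu_0=0$. That is,
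$$\partial_R\partial_S\dot M\equiv0\quad\Longrightarrow\quad\dot R_0=\dot\mu_0=0.\tag{9}$$
So (b) holds as soon as the $R_i$ include a suitable finite set.

**Two facts about singularities.** Write $D=D_1-D_2$, where $D_1$ contains the two terms joining wells of the same sign. Put $Q=D_1/D_2$ and $Z=Q/(Q-1)$. On $J^2$, the function $Q$ is $|R-S|^p$ times a positive analytic function.

Let $\nabla$ denote the gradient with respect to the two wells of the first argument. The derivatives of $\log Q$, including $\nabla\log Q$, are meromorphic across the diagonal. With $v^\pm(R)=g^\pm(R,R_0)/\kappa^\pm(R)$, we have
$$A=A_0+\rho Z,\qquad\rho(R,S)=v(R)\cdot\nabla\log Q(R,S),\tag{10}$$
where $A_0$ is analytic on $J_0^2$. For any first-order derivative $\delta$,
$$\delta Z=(Z-Z^2)\,\delta\log Q.\tag{11}$$

*Fact 1. Fix one variable. Near the diagonal, $1,Z,Z^2$ are linearly independent over the meromorphic functions of the other variable. The functions $1,Z$ are independent on each side separately.*

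Indeed, clearing denominators reduces this to the functions $1,|s|^p,|s|^{2p}$. The exponents are distinct modulo the integers unless $2p$ is odd. In that case, comparing the two sides of $s=0$ separates $1$ from $|s|^{2p}$.

*Fact 2. Suppose that $c(R)\rho(R,S)=r(R,S)$ for distinct $R,S$ in a subinterval of $J_0$. If $c$ is analytic and each $r(\cdot,S)$ extends meromorphically to $J$, then $c=0$.*

For $R\in J_0$, the direction of $\nabla\log Q(R,S)$ tends to that of $(w^+,-w^-)(R)$ as $S\to R$, and to that of $(1,-1)$ as $S\to\infty$. By continuation, these gradients span $\mathbb R^2$ as $S$ ranges over any interval. Two values of $S$ therefore show that $cv$ extends meromorphically to $J$.

If $c\not\equiv0$, then $v^+/v^-$ extends too, and so does
$$\psi_{R_0}'(x^+(R))\big/\psi_{R_0}'(x^-(R)).$$
As $R\downarrow R_0$, numerator and denominator each have the form $a(R)+b(R)(R-R_0)^{p-1}$ with $a,b$ analytic. The two values of $a(R_0)$ are equal and nonzero. The two values of $b(R_0)$ have ratio $w^+/w^-\ne1$. The quotient is thus not meromorphic at $R_0$, which proves Fact 2.

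The same argument shows that neither $\rho(R,\cdot)$ nor $\rho(\cdot,S)$ vanishes identically. Call $S\ne R$ a *witness* for $R$ if
$$A(R,S)\,\partial_2A(S,R)\ne0,$$
where $\partial_2$ acts on the second argument. By Fact 1, (10) and (11), every $R\in J_0$ has a nonempty open set of witnesses in $J_0$. Likewise, every $S\in J_0$ is a witness for a dense set of $R$.

**An infinite linear system.** For (c), first take one switch for every $(\lambda,R)\in(0,\infty)\times J_0$. The unknowns are its variations $\dot\lambda=a(\lambda,R)$ and $\dot R=\beta(\lambda,R)$, together with $\dot\tau,\dot R_0,\dot\mu_0,\dot\nu$. For every pair with $R\ne S$, require the derivative of (4) at $\nu=0$ to vanish.

We show that this system has only the zero solution. Below, the unknown functions $\beta_1$, $\beta$ and $\tilde a$ are analytic, as one sees by solving the relevant equation with a fixed witness.

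*Step 1.* Take the double difference of the equations as $\lambda$ and $\lambda'$ run over the same two values. If $\beta_1(R)$ is the corresponding difference of $\beta$, then
$$\beta_1(S)\,\partial_2A(R,S)+\beta_1(R)\,\partial_2A(S,R)=0.$$
The coefficient of $Z^2$ gives
$$\beta_1(S)\rho(R,S)\,\partial_S\log Q+\beta_1(R)\rho(S,R)\,\partial_R\log Q=0.$$
On an interval where $\beta_1\ne0$, this contradicts Fact 2 with $c=1/\beta_1$. Hence $\beta=\beta(R)$. Write $\delta$ for the derivative along $\beta(R),\beta(S),\dot\tau,\dot R_0,\dot\mu_0$.

*Step 2.* The equations now show that $a(\lambda,R)A+\lambda\,\delta A+\dot\nu\lambda^{-1}\Phi$ does not depend on $\lambda$. Since $1,\lambda,\lambda^{-1}$ are independent, there are functions $a_{\pm1}(R)$ with
$$a_1(R)A(R,S)+\delta A(R,S)=0,\qquad a_{-1}(R)A(R,S)+\dot\nu\,\Phi(R,S)=0.\tag{12}$$
By (5), the coefficient of $Z$ in the second equation gives
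$$a_{-1}(R)\rho(R,S)+\dot\nu\,T(R)T(S)\rho(S,R)=0.$$
Fact 2, with the variables exchanged, yields $\dot\nu=0$. The coefficient of $Z^2$ in the first equation yields $\delta\log Q=0$.

*Step 3.* This last identity extends $\beta$ meromorphically to $J$ and continues to hold there. Put
$$\gamma=\beta/R,\qquad\chi=\beta\xi_R+\dot\tau\xi_\tau,\qquad\Delta=\xi(R)-\xi(S).$$
We have
$$Q=\frac{\varphi(S-R-\Delta)+\varphi(S-R+\Delta)}{\varphi(S+R-\Delta)+\varphi(S+R+\Delta)}.$$
Thus $\log Q$ is an analytic function of $(R/S,\Delta/S)$ near the origin, odd in the first variable and even in the second. As $S\to\infty$, the identity $\delta\log Q=0$ reads
$$\gamma(R)-\gamma(S)=\frac{2(p-1)+o(1)}{S^2}\,\Delta\,\big(\chi(R)-\chi(S)-\gamma(S)\Delta\big).$$
Since $\chi(S)=O(1+|\gamma(S)|)$, we obtain $\gamma(S)\to\gamma(R)$ for every $R$ that is not a pole. So $\gamma$ is constant, and then $\chi-\gamma\xi$ is constant. Part 4 of Lemma III.1 gives $\gamma=\dot\tau=0$.

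*Step 4.* Fix $\lambda=\lambda'$ and put $\tilde a(R)=a(\lambda,R)-\lambda a_1(R)$. The original equation becomes
$$\tilde a(R)A(R,S)+\tilde a(S)A(S,R)=\delta M(R,S).$$
Its right side is analytic. The coefficient of $Z$ and Fact 2 give $\tilde a=0$. Then (9) gives $\dot R_0=\dot\mu_0=0$, and (12) gives $a_1=0$. Hence $a=0$.

**Passing to finitely many switches.** A homogeneous linear system with only the zero solution, and with finitely many unknowns in each equation, expresses each unknown as a finite combination of its equations. Fix $S_0\in J_0$. Some finite list of switches therefore forces $\dot\tau,\dot R_0,\dot\mu_0,\dot\nu$ and the unknowns at $(1,S_0)$ and $(2,S_0)$ to vanish. Add to it the switches needed for (b).

If $S$ is a witness for $R$, the equations joining $(\lambda,R)$ to $(1,S)$ and $(2,S)$ determine both unknowns at $(\lambda,R)$. For each listed $R$, add $(1,S)$ and $(2,S)$, where $S$ is a witness for $R$ and $S_0$ is a witness for $S$. The resulting finite system is injective.

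Only pairs with different radii have been used. A small perturbation therefore makes all radii distinct while preserving injectivity and (b). Finally, the minors of the system are Laurent polynomials in the $\lambda_i$, so injectivity holds for some arbitrarily small positive $\lambda_i$. $\square$

### III. Proof of Lemma III.2

For large $k$, the minimizers lie in the interior of the chosen neighborhoods. Let $w^\pm$ be the cluster means. For each cluster put
$$s_\pm=\frac1k\sum_a(z_a-w^\pm)^2,\qquad\Gamma_\pm=\frac h{k^2}\sum_{a<b}\varphi(z_a-z_b),$$
with sums restricted to that cluster. Write $H=H_0-\theta\Gamma$, where $\Gamma=\Gamma_++\Gamma_-$. The Hessian of $H_0$ is bounded below by a positive multiple of
$$\mathcal N=\frac{\dot y^2}h+\sum_i\dot x_i^2+\frac1k\sum_a\dot z_a^2.$$

If $p>2$, the Hessian of $\Gamma$ is $O(h)\mathcal N$. Then $H$ is strictly convex in each state, its unique minimizer is collapsed by symmetry, and all errors vanish. Assume from now on that $p<2$, and put $r=h^{1/(2-p)}=o(h)$.

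**Parts (b) and (c).** Subtract the stationarity equations of the two extreme points of a cluster. This shows that its diameter $b$ satisfies $b\le Chb^{p-1}$. Hence $b=O(r)$ and $s_\pm,\Gamma_\pm=O(r^2)$.

Expand about the cluster means. The stationarity equations for $(\eta,x_1,\dots,x_l,w^\pm)$ differ from the collapsed ones by terms linear in $s_\pm$, plus $O(r^3)$. These variables therefore move by $O(r^2)$, which proves (c). Linearizing their equations also gives
$$\dot H=\dot{\bar E}+\sum_\pm(c_\pm's_\pm-\theta'\Gamma_\pm)+O(r^3),\tag{13}$$
with coefficients that are uniformly bounded and Lipschitz in $u$. For $H$ itself, write the coefficients as $c_\pm$ and $\theta$; they are bounded away from zero.

Let $\epsilon_\pm$ be the minimum of $c_\pm s_\pm-\theta\Gamma_\pm$ over all clusters of the given size. Its minimizers also have diameter $O(r)$. Placing them at the collapsed critical point and using minimality gives the first of the following equations. Dilating a cluster about its mean gives the second:
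$$c_\pm s_\pm-\theta\Gamma_\pm=\epsilon_\pm+O(r^3),\qquad2c_\pm s_\pm-p\theta\Gamma_\pm=O(r^3).$$
Thus, up to $O(r^3)$, both $s_\pm$ and $\Gamma_\pm$ are Lipschitz multiples of $\epsilon_\pm$.

Let $C_j$ be the maximum of $\Gamma_\pm/s_\pm^{p/2}$ over clusters of $j$ points. Adding a point at the mean, or deleting a random point, shows that
$$\Big(1-\frac2{j+1}\Big)C_{j+1}\le C_j\le C_{j+1}.$$
For a cluster of size $j$, homogeneity makes $\epsilon_\pm$ a constant times $c_\pm^{-p/(2-p)}(\theta C_j)^{2/(2-p)}$. It therefore changes by $O(r^2/k)$ when one point changes wells.

The error in (13) is consequently $O(r^2)=o(h^2)$, and its increment is $O(r^2/k+r^3)=o(h^3)$.

**Part (a).** At a minimizer the crowd points are distinct. Otherwise, moving two equal points by $\pm\varepsilon$ would gain order $\varepsilon^p$ at a cost $O(\varepsilon^2)$. So $H$ is smooth there.

Suppose that its Hessian has a null direction, and differentiate along that line. Then $\theta\Gamma''=H_0''\ge c\mathcal N$. Since $\varphi^{(4)}>0$ away from zero, the Cauchy–Schwarz inequality gives
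$$\Gamma^{(4)}\ge c\,\frac{(\Gamma'')^2}{\Gamma}\ge c'\,\frac{\mathcal N^2}{r^2}.$$
On the other hand, $|H_0^{(4)}|\le Ck\mathcal N^2$. As $kr^2\to0$, we get $H^{(4)}<0$. This is impossible at a minimum where $H'=H''=0$.

All minimizers are therefore nondegenerate. They form a compact set, so there are finitely many. $\square$

## References

[1] K. Ball. Isometric embedding in $l_p$-spaces. *European Journal of Combinatorics*, 11:305–311, 1990.

[2] M. Deza and M. Laurent. *Geometry of Cuts and Metrics*. Springer, 1997.

[3] B. Fichet. $L_p$-spaces in data analysis. In *Classification and Related Methods of Data Analysis*, pages 439–444. North-Holland, 1988.

[4] O. Hanner and H. Rådström. A generalization of a theorem of Fenchel. *Proceedings of the American Mathematical Society*, 2:589–593, 1951.

[5] W. B. Johnson and J. Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. *Contemporary Mathematics*, 26:189–206, 1984.

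[6] A. Naor and K. Ren. A threshold phenomenon for embeddings of Euclidean snowflakes and impossibility of dimension reduction. arXiv:2609.01079, 2026.

[7] OpenAI. Subpolynomial dimension reduction in $L_p$. Preprint, 2026.

[8] H. S. Witsenhausen. Minimum dimension embedding of finite metric spaces. *Journal of Combinatorial Theory, Series A*, 42:184–199, 1986.
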